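\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the embedding problem for Lie conformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B69, 17B35, 17A30, 16D20}
\keywords{Lie conformal algebra, associative conformal algebra, locality function, conformal bimodule, double construction}

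\begin{abstract}
We study which Lie conformal algebras are special, that is, embed into associative conformal algebras. For finitely generated algebras, Roitman proved that a bounded locality function is sufficient and that at most linear growth of this function is necessary. He asked whether linear growth is sufficient. We show that it is not: there are non-special algebras on two generators whose locality functions grow arbitrarily slowly, and there is a simple non-special algebra whose locality function grows at most linearly. The obstruction is a cubic identity satisfied by all conformal bimodules, and we prove that a simple Lie conformal algebra is special if and only if it satisfies this identity. A semi-direct product construction shows that all quadratic Lie conformal algebras are special. A double construction shows that speciality is preserved neither by central extensions nor by homomorphic images.
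\end{abstract}

\maketitle

\section{Introduction}

Lie conformal algebras were introduced by Kac to axiomatize the commutators of chiral fields (\cite{K}). Every vertex algebra and every Poisson vertex algebra (\cite{BDK}) has an underlying Lie conformal algebra. As for ordinary algebras, the commutator turns an associative conformal algebra $A$ into a Lie conformal algebra $A^{(-)}$, and the subalgebras of the algebras $A^{(-)}$ are called special. By the Poincar\'e--Birkhoff--Witt theorem, every ordinary Lie algebra embeds into an associative algebra. Roitman discovered that the conformal version of this statement is false (\cite{R2}), which raised the problem of recognizing the special algebras.

His obstruction is the locality function $S(l)$ of a finitely generated algebra, which measures the degree in the variables $\lambda_i$ of the iterated brackets of $l$ generators. It grows at most linearly for a special algebra and quadratically for a free Lie conformal algebra (\cite{R2,R3}). In the other direction, an algebra with bounded $S(l)$ is special (\cite{R4}). The first of the open questions in \cite{R4} asks whether linear growth of $S(l)$ is already sufficient. Later work has dealt with particular classes. Kolesnikov constructed finite faithful representations of finite torsion-free algebras which are solvable (\cite{Ko1}) or have a Levi decomposition (\cite{Ko2}). The quadratic algebras attached to those Gel'fand--Dorfman algebras which embed into differential Poisson algebras were shown to be special in \cite{KKP} in the finite case and in \cite{Kz} in general.

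To our knowledge, Roitman's question has remained open, and no obstruction other than the growth of $S(l)$ has been found for finitely generated algebras.

In this paper we answer the question in the negative, and we find the condition which replaces linear growth for simple algebras. For every non-decreasing unbounded function $f\geq 4$, we construct a torsion-free non-special algebra on two generators with $S(l)\le f(l)$ (Theorem~\ref{thm:slow}). Hence Roitman's sufficient condition cannot be relaxed to any unbounded rate of growth. We also give a simple non-special algebra with $S(l)\le 3l+1$ (Theorem~\ref{thm:gfz}), and we show that no non-commutative simple vertex operator algebra is special (Proposition~\ref{pro:va}). These results use an invariant of conformal modules which we call the level. For a simple Lie conformal algebra $L$, with no finiteness assumption, we prove (Theorem~\ref{thm:simple}):
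\[
\begin{array}{ccl}
L\text{ is special}&\Longleftrightarrow&\text{the adjoint module has level at most }2\\[2pt]
&\Longleftrightarrow&\text{some non-trivial module has finite level.}
\end{array}
\]

In \cite{HB2}, Hong and Bai express structures on an associative conformal algebra through a bimodule and its conformal dual, and realize them in a semi-direct product or a double, by means of an $\mathcal O$-operator or of the canonical pairing. Similar structures appear in the embedding problem. In a torsion-free Lie conformal algebra, $\partial$ is an injective derivation, so its partially defined inverse satisfies the $\mathcal O$-operator identity. Passing to a semi-direct product, we find that such an algebra is special exactly when its adjoint module embeds into a bimodule (Theorem~\ref{thm:bimod}). In particular every quadratic Lie conformal algebra is special, which removes the hypothesis on the Gel'fand--Dorfman algebra from the theorem of \cite{Kz}. The obstruction comes from the fact that a bimodule has only two sides. Of any three operators, two act on the same side and are therefore local to each other. This is the condition that the level is at most $2$.

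The double of a module and its conformal dual, adapted from \cite{HB2}, gives a second obstruction. Using the canonical pairing as a cocycle, we obtain a finitely generated torsion-free algebra which is a central extension of a special algebra and a homomorphic image of a special algebra, but is not special (Theorem~\ref{thm:double}). Thus simplicity cannot be dropped from the criterion above.

The sections are arranged in the following way. Section 2 recalls conformal algebras, modules, bimodules and the locality function. In Section 3, we define the level and relate speciality to bimodules. Section 4 contains the negative answer to Roitman's question. In Section 5, we prove the criterion for simple algebras. Section 6 treats the double construction.

All vector spaces and tensor products are over $\CC$, and $H=\CC[\partial]$. For a variable $\lambda$, we write $D_\lambda$ for the derivative with respect to $\lambda$. We set $\Delta(z_1,\dots,z_n)=\prod_{i<j}(z_i-z_j)$.

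\section{Preliminaries on conformal algebras and their modules}

This section fixes the notation and collects the known facts that we use. We refer to \cite{K,R1,HB2} for the background.

\begin{defi}
A {\bf conformal algebra} is an $H$-module $A$ with a bilinear map $A\times A\to A[\lambda]$, written $a_\lambda b=\sum_{n\ge0}\frac{\lambda^n}{n!}a_{(n)}b$, such that $(\partial a)_\lambda b=-\lambda a_\lambda b$ and $a_\lambda\partial b=(\partial+\lambda)a_\lambda b$. It is {\bf associative} if $(a_\lambda b)_{\lambda+\mu}c=a_\lambda(b_\mu c)$. It is a {\bf Lie conformal algebra} if its product, then written $[a_\lambda b]$, satisfies
\[
[a_\lambda b]=-[b_{-\lambda-\partial}a],\qquad
[a_\lambda[b_\mu c]]-[b_\mu[a_\lambda c]]=[[a_\lambda b]_{\lambda+\mu}c].
\]
We denote by $N(a,b)$ the least $N\ge 0$ such that $a_{(n)}b=0$ for all $n\ge N$.
\end{defi}

An associative conformal algebra $A$ becomes a Lie conformal algebra $A^{(-)}$ under $[a_\lambda b]=a_\lambda b-b_{-\lambda-\partial}a$. A Lie conformal algebra is {\bf simple} if it is non-abelian and has no non-zero proper ideal.

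\begin{defi}
A Lie conformal algebra $L$ is {\bf special} if it embeds into $A^{(-)}$ for some associative conformal algebra $A$. If $L$ is generated by a finite set $G$, its {\bf locality function} $S(l)$ is the least non-negative integer such that all the polynomials
\begin{equation}\label{eq:word}
[g_1{}_{\lambda_1}[g_2{}_{\lambda_2}\cdots[g_{l-1}{}_{\lambda_{l-1}}g_l]\cdots]],\qquad g_1,\dots,g_l\in G,
\end{equation}
have total degree less than $S(l)$ in $\lambda_1,\dots,\lambda_{l-1}$.
\end{defi}

By the Jacobi identity, allowing other bracketings in (\ref{eq:word}) does not change $S(l)$.

\begin{thm}\label{thm:roitman}
Let $L$ be a finitely generated Lie conformal algebra.
\begin{enumerate}
\item {\rm(\cite{R2})} If $L$ is special, then $S(l)$ grows at most linearly.
\item {\rm(\cite[Theorem 1]{R4})} If $S(l)$ is bounded, then $L$ is special.
\end{enumerate}
\end{thm}

For an $H$-module $M$, let $\Cend(M)$ be the space of linear maps $\phi_\lambda:M\to M[\lambda]$ with $\phi_\lambda\partial=(\partial+\lambda)\phi_\lambda$. It is a torsion-free $H$-module under $(\partial\phi)_\lambda=-\lambda\phi_\lambda$. A {\bf module} over a Lie conformal algebra $L$ is an $H$-module $M$ with an $H$-linear map $L\to\Cend(M)$, $a\mapsto a_\lambda=\sum_n\frac{\lambda^n}{n!}a_{(n)}$, such that $[a_\lambda,b_\mu]=[a_\lambda b]_{\lambda+\mu}$. Since $D_\lambda-D_\mu$ kills $\lambda+\mu$, every module satisfies
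\begin{equation}\label{eq:comm}
(D_\lambda-D_\mu)^{N(a,b)}[a_\lambda,b_\mu]=0,\qquad\forall\ a,b\in L.
\end{equation}
The semi-direct product $L\ltimes M$ is the $H$-module $L\oplus M$ with the bracket
\[
[(a+u)_\lambda(b+v)]=[a_\lambda b]+a_\lambda v-b_{-\lambda-\partial}u,\qquad\forall\ a,b\in L,\ u,v\in M.
\]

\begin{defi}
A {\bf bimodule} over an associative conformal algebra $A$ is an $H$-module $M$ with $H$-linear maps $l_A,r_A:A\to\Cend(M)$ such that, for all $a,b\in A$,
\begin{equation}\label{eq:bimod}
\begin{gathered}
l_A(a)_\lambda l_A(b)_\mu=l_A(a_\lambda b)_{\lambda+\mu},\qquad
r_A(b)_\mu r_A(a)_\lambda=r_A(a_\lambda b)_{\lambda+\mu},\\
l_A(a)_\lambda r_A(b)_\mu=r_A(b)_\mu l_A(a)_\lambda.
\end{gathered}
\end{equation}
\end{defi}

For example, $A$ is a bimodule with $l_A(a)_\lambda b=a_\lambda b$ and $r_A(a)_\lambda b=b_{-\lambda-\partial}a$. A bimodule $M$ is an $A^{(-)}$-module through $l_A-r_A$. The formula
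\[
(a+u)_\lambda(b+v)=a_\lambda b+l_A(a)_\lambda v+r_A(b)_{-\lambda-\partial}u
\]
defines an associative conformal algebra $A\ltimes M$ (\cite[Section 2]{HB2}), and $(A\ltimes M)^{(-)}=A^{(-)}\ltimes M$.

If $M$ is not finitely generated over $H$, then $\Cend(M)$ need not be a conformal algebra. We call a pair $(\phi,\psi)$ in $\Cend(M)$ {\bf local} if $(D_\lambda-D_\mu)^N\phi_\lambda\psi_\mu=0$ for some $N$. Equivalently, $\phi_\lambda\psi_{\mu-\lambda}v$ has degree less than $N$ in $\lambda$ for every $v\in M$. In this case $(\phi\circ_\lambda\psi)_\mu=\phi_\lambda\psi_{\mu-\lambda}$ defines an element $\phi\circ_\lambda\psi$ of $\Cend(M)[\lambda]$. The following is the associative form of Dong's lemma (cf.\ \cite{R1}).

\begin{lem}\label{lem:dong}
Suppose that every ordered pair of elements of a subset $\Phi\subset\Cend(M)$ is local. Then $\Phi$ lies in an $H$-submodule $A\subset\Cend(M)$ which is an associative conformal algebra under $\circ_\lambda$. The bracket of $A^{(-)}$ is given by $[\phi_\lambda\psi]_{\lambda+\mu}=[\phi_\lambda,\psi_\mu]$.
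\end{lem}

\begin{proof}
For $\phi^1,\dots,\phi^n\in\Phi$, consider $\phi^1_{\lambda_1}\phi^2_{\lambda_2-\lambda_1}\cdots\phi^n_{\mu-\lambda_{n-1}}$. Each $\lambda_i$ occurs in two adjacent factors only, so by locality the degree in $\lambda_i$ is bounded uniformly on $M$. The coefficients of the monomials in the $\lambda_i$ are elements of $\Cend(M)$ in the variable $\mu$. Let $A$ be the $H$-span of all these coefficients.

If $\phi,\psi$ are two such coefficients, then $\phi_\lambda\psi_{\mu-\lambda}$ is obtained from a longer product of the same form by a linear change of the $\lambda_i$ and by taking coefficients. Hence $\phi\circ_\lambda\psi\in A[\lambda]$. Sesquilinearity, associativity and the formula for the bracket follow directly from the definition of $\circ_\lambda$.
\end{proof}

We will also use the coefficient algebra.

\begin{pro}[\cite{K,R1}]\label{pro:coeff}
Let $B$ be an associative conformal algebra. There are an associative algebra $\Coeff(B)$ and linear maps $B\to\Coeff(B)$, $b\mapsto b_n$ $(n\in\ZZ)$, such that $b\mapsto b_{-1}$ is injective and, for all $a,b\in B$ and $N\ge N(a,b)$,
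\[
[a_m,b_n]=\sum_{j\ge0}\binom mj[a_{(j)}b]_{m+n-j},\qquad
\sum_{j=0}^N(-1)^j\binom Nj a_{N-j}b_j=0.
\]
Here $[a_{(j)}b]$ is the $j$-th product of $B^{(-)}$, and $N(a,b)$ is computed in $B$.
\end{pro}

\section{Bimodules and the level of a conformal module}

We define the level of a module and show that bimodules have level at most two. We then characterize the torsion-free special algebras in terms of bimodules.

\begin{defi}
Let $M$ be a module over a Lie conformal algebra $L$ and let $r\ge0$. We say that $M$ has {\bf level at most $r$} if for all $a^0,\dots,a^r\in L$ there is an integer $N$ such that
\begin{equation}\label{eq:level}
\Delta(D_{\lambda_0},\dots,D_{\lambda_r})^N\,a^0_{\lambda_0}a^1_{\lambda_1}\cdots a^r_{\lambda_r}v=0,\qquad\forall\ v\in M.
\end{equation}
The {\bf level} of $M$ is the least such $r$, or $\infty$ if there is none.
\end{defi}

The essential point is that $N$ does not depend on $v$. The condition for $r$ implies the condition for $r+1$, and it passes to submodules and quotients. Level $0$ means that $L$ acts trivially. Level at most $1$ means that any two elements of $L$ act by a local pair.

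\begin{pro}\label{pro:level}
Let $L$ be a Lie conformal algebra.
\begin{enumerate}
\item If an $L$-module $M$ has level at most $1$, then the action is a homomorphism $L\to A^{(-)}$, where $A\subset\Cend(M)$ is an associative conformal algebra, and $M$ is an $A$-bimodule with $r_A=0$. If $M$ is also faithful, then $L$ is special.
\item If $\pi:L\to A^{(-)}$ is a homomorphism and $M$ is an $A$-bimodule, then the $L$-module $M$ has level at most $2$.
\item If $L$ is a homomorphic image of a special algebra, then its adjoint module has level at most $2$.
\end{enumerate}
\end{pro}

\begin{proof}
Statement (1) is Lemma~\ref{lem:dong} applied to the image of $L$.

For (2), substitute $a^i_{\lambda_i}=l_A(\pi a^i)_{\lambda_i}-r_A(\pi a^i)_{\lambda_i}$ in $a^0_{\lambda_0}a^1_{\lambda_1}a^2_{\lambda_2}$. In each of the eight resulting terms, move the factors $l_A$ to the left of the factors $r_A$. Some two adjacent factors, with variables $\lambda_i$ and $\lambda_j$, are then of the same kind. By (\ref{eq:bimod}), their product is killed by $(D_{\lambda_i}-D_{\lambda_j})^N$, where $N$ is the largest of the numbers $N(\pi a^p,\pi a^q)$ computed in $A$. This gives (\ref{eq:level}) with $r=2$.

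For (3), the adjoint module of a subalgebra $\widetilde L\subset A^{(-)}$ is an $\widetilde L$-submodule of the bimodule $A$. So it satisfies (\ref{eq:level}) with $r=2$, and these identities pass to every quotient algebra of $\widetilde L$.
\end{proof}

\begin{thm}\label{thm:bimod}
Let $L$ be a Lie conformal algebra on which $\partial$ is injective. Then the following conditions are equivalent:
\begin{enumerate}
\item $L$ is special;
\item there are an associative conformal algebra $A$, a homomorphism $\pi:L\to A^{(-)}$, an $A$-bimodule $M$ and an injective homomorphism of $L$-modules $j:L\to M$.
\end{enumerate}
In particular, $L$ is special if its adjoint module has level at most $1$.
\end{thm}

\begin{proof}
If $L\subset A^{(-)}$, take $M=A$. Conversely, assume (2) and define
\begin{equation}\label{eq:iota}
\iota:L\to A\ltimes M,\qquad \iota(a)=\pi(a)+j(\partial a).
\end{equation}
This map is $H$-linear and injective. The component of $[\iota(a)_\lambda\iota(b)]$ in $A$ is $\pi([a_\lambda b])$, and its component in $M$ is
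\[
j\big([a_\lambda\partial b]-[b_{-\lambda-\partial}\partial a]\big)
=j\big([a_\lambda\partial b]+[(\partial a)_\lambda b]\big)=j(\partial[a_\lambda b]).
\]
Hence $\iota$ is a homomorphism into $(A\ltimes M)^{(-)}$. The last statement follows from Proposition~\ref{pro:level}(1) with $M=L$.
\end{proof}

\begin{rmk}
The map $T=\partial^{-1}:\partial L\to L$ satisfies
\[
[T(u)_\lambda T(v)]=T\big([T(u)_\lambda v]+[u_\lambda T(v)]\big),\qquad\forall\ u,v\in\partial L,
\]
which is the $\mathcal O$-operator identity of \cite{HB1}. For ordinary Lie algebras, the use of an injective $1$-cocycle to produce a faithful representation is classical; see for example \cite{Z}. For the Virasoro conformal algebra, the coefficients of (\ref{eq:level}) with $r=1$ are the differentiators of \cite{BF}.
\end{rmk}

A Lie conformal algebra $L=H\otimes V$ is {\bf quadratic} if $[a_\lambda b]\in V+\lambda V+\partial V$ for all $a,b\in V$. Such structures correspond to Gel'fand--Dorfman algebra structures on $V$ (\cite{X}).

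\begin{cor}\label{cor:quad}
Every quadratic Lie conformal algebra $L=H\otimes V$, of arbitrary rank, embeds into an associative conformal algebra in which $N(a,b)\le3$ for all $a,b\in V$.
\end{cor}

\begin{proof}
Let $a,b,c\in V$ and write $[b_\nu c]=\sum_ip_i(\nu,\partial)c_i$ with $c_i\in V$ and $\deg p_i\le1$. For $q\in H$ we have
\[
[a_\lambda[b_{\mu-\lambda}\,q(\partial)c]]=q(\partial+\mu)\sum_ip_i(\mu-\lambda,\partial+\lambda)[a_\lambda c_i],
\]
which has degree at most $2$ in $\lambda$. Hence the pair $(\ad a,\ad b)$ is local. By sesquilinearity, the adjoint module has level at most $1$, so (\ref{eq:iota}) is an embedding with $\pi=\ad$, $M=L$ and $r_A=0$. Finally,
\[
\iota(a)_\lambda\iota(b)=\ad a\circ_\lambda\ad b+(\partial+\lambda)[a_\lambda b]
\]
has degree at most $2$ in $\lambda$.
\end{proof}

\section{Non-special Lie conformal algebras with small locality functions}

We use Proposition~\ref{pro:level}(3) to answer Roitman's question. The underlying observation is that a tensor cube need not have level at most two.

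Let $V$ be an $H$-module. We let $\partial$ act on $V^{\otimes n}$ by $\partial_1+\dots+\partial_n$, where $\partial_i$ is its action on the $i$-th factor. Every $x\in\Cend(V)$ acts on $V^{\otimes n}$ by the Leibniz rule. In this way the tensor powers of a module over a Lie conformal algebra are again modules.

\begin{lem}\label{lem:cube}
Let $N\ge2$ be even and let $\Delta=\Delta(D_{\lambda_1},D_{\lambda_2},D_{\lambda_3})$.
\begin{enumerate}
\item If $x\in\Cend(V)$ and $x_\lambda x_{\mu-\lambda}$ has degree at most $1$ in $\lambda$, then on $V^{\otimes3}$ we have
\[
\Delta^Nx_{\lambda_1}x_{\lambda_2}x_{\lambda_3}
=\Delta^N\sum_{\sigma\in S_3}x_{\lambda_{\sigma(1)}}\otimes x_{\lambda_{\sigma(2)}}\otimes x_{\lambda_{\sigma(3)}}.
\]
\item If $s\ge2N$, then the polynomial
\[
Q_{N,s}=\Delta^N\sum_{\sigma\in S_3}\prod_{i=1}^3(\partial_i+\lambda_{\sigma(i)})^s
\]
in the variables $\partial_i,\lambda_i$ is non-zero.
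\end{enumerate}
\end{lem}

\begin{proof}
(1) Operators on different tensor factors commute. So in a term where two of the three operators act on the same factor, two operators on that factor can be made adjacent. Such a term is killed by some $(D_{\lambda_i}-D_{\lambda_j})^2$. The remaining terms are those on the right-hand side.

(2) Since $\Delta^N$ is symmetric, the value of $Q_{N,s}$ at $\lambda_1=\lambda_2=\lambda_3=0$ is $6Q(\partial_1,\partial_2,\partial_3)$, where $Q(y)=\Delta(D_{y_1},D_{y_2},D_{y_3})^N(y_1y_2y_3)^s$. The polynomial $\Delta^N$ has degree $2N\le s$ in each variable. Hence its distinct monomials send $(y_1y_2y_3)^s$ to non-zero multiples of distinct monomials, and $Q\ne0$.
\end{proof}

\begin{thm}\label{thm:slow}
Let $f$ be a non-decreasing unbounded function on the positive integers with $f(1)\ge4$. There is a torsion-free Lie conformal algebra $L$ on two generators such that $S(l)\le f(l)$ for all $l$, and $L$ is not a homomorphic image of a special algebra. In particular, $L$ is not special.
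\end{thm}

\begin{proof}
Choose integers $0\le k_1<k_2<\cdots$ with $f(k_{j+1}-k_j)\ge3j+4$. Set $\epsilon_k=1$ if $k$ is one of the $k_j$, and $\epsilon_k=0$ otherwise. Put
\[
s(k)=\epsilon_0+\dots+\epsilon_{k-1},\qquad \kappa(l)=\max_{k\ge0}\big(s(k+l)-s(k)\big).
\]
Then $s$ is unbounded and $\kappa$ is non-decreasing. If $l$ consecutive integers contain $k_j,\dots,k_{j+m-1}$ with $m\ge2$, then $l>k_{j+m-1}-k_{j+m-2}$, so $f(l)\ge3m+1$. Together with $f\ge4$, this gives
\begin{equation}\label{eq:kappa}
3\kappa(l)+1\le f(l),\qquad\forall\ l\ge1.
\end{equation}

Let $V$ be the free $H$-module with basis $v_0,v_1,\dots$, and define $x\in\Cend(V)$ by
\[
x_\lambda\big(p(\partial)v_k\big)=\partial^{\epsilon_k}p(\partial+\lambda)v_{k+1},\qquad\forall\ p\in H,\ k\ge0.
\]
Then
\[
x_\lambda x_{\mu-\lambda}\big(p(\partial)v_k\big)=\partial^{\epsilon_{k+1}}(\partial+\lambda)^{\epsilon_k}p(\partial+\mu)v_{k+2}
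\]
has degree at most $1$ in $\lambda$. By Lemma~\ref{lem:dong}, $x$ generates a Lie conformal algebra $L_0\subset\Cend(V)$, and $V$ is an $L_0$-module. Let $L$ be the subalgebra of $L_0\ltimes V^{\otimes3}$ generated by $x$ and $v=v_0\otimes v_0\otimes v_0$. It is torsion-free because $\Cend(V)$ and $V^{\otimes 3}$ are.

We first bound the locality function. The element $x_{\nu_1}\cdots x_{\nu_n}v_k$ is $v_{k+n}$ times a polynomial in $\partial$ and the $\nu_i$ of total degree $s(k+n)-s(k)\le\kappa(n)$. Hence $x_{\nu_1}\cdots x_{\nu_n}v$ has total degree at most $3\kappa(n)$ in $\partial_1,\partial_2,\partial_3$ and the $\nu_i$. Let $w$ be a bracket (\ref{eq:word}) with $g_i\in\{x,v\}$. There are three cases.
\begin{itemize}
\item If $v$ does not occur, then $w_\mu$ is an iterated commutator of $x_{\lambda_1},\dots,x_{\lambda_{l-1}}$ and $x_{\mu-\lambda_1-\dots-\lambda_{l-1}}$. An element of $\Cend(V)$ is determined by its values on the $v_k$, so $w$ has degree at most $\kappa(l)$.
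\item If $v$ occurs once, then by skew-symmetry $w$ is a signed sum of polynomials $x_{\nu_1}\cdots x_{\nu_{l-1}}v$ in which the $\nu_i$ have been replaced by linear forms in $\partial,\lambda_1,\dots,\lambda_{l-1}$. So $w$ has degree at most $3\kappa(l)$.
\item If $v$ occurs more than once, then $w=0$, since $V^{\otimes3}$ is an abelian ideal.
\end{itemize}
By (\ref{eq:kappa}), we get $S(l)\le f(l)$.

Now let $N\ge2$ be even and choose $k$ with $s(k)\ge2N$. Put $u=(x_{(0)})^{3k}v\in L$. The component of $u$ in $(Hv_k)^{\otimes3}$ is
\[
c\,(\partial_1\partial_2\partial_3)^{s(k)}v_k^{\otimes3},\qquad c=\frac{(3k)!}{(k!)^3}.
\]
By Lemma~\ref{lem:cube}, the component of $\Delta^Nx_{\lambda_1}x_{\lambda_2}x_{\lambda_3}u$ in $(Hv_{k+1})^{\otimes3}$ is
\[
c\,(\partial_1\partial_2\partial_3)^{\epsilon_k}\,Q_{N,s(k)}\,v_{k+1}^{\otimes3}\ne0.
\]
As $N$ is arbitrarily large, the adjoint module of $L$ does not have level at most $2$. The theorem follows from Proposition~\ref{pro:level}(3).
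\end{proof}

Together with Theorem~\ref{thm:roitman}(2), this determines which bounds on the locality function force speciality.

\begin{cor}
Let $f$ be a non-decreasing function on the positive integers with $f(1)\ge4$. All finitely generated Lie conformal algebras with $S\le f$ are special if and only if $f$ is bounded.
\end{cor}

Linear growth is not sufficient for simple algebras either. Let $P=\CC[u,u',u'',\dots]$, with the derivation $\partial u^{(n)}=u^{(n+1)}$ and the Gardner--Faddeev--Zakharov bracket
\[
[f_\lambda g]=\sum_{m,n\ge0}\frac{\partial g}{\partial u^{(n)}}(\lambda+\partial)^{n+1}(-\lambda-\partial)^m\frac{\partial f}{\partial u^{(m)}},\qquad\forall\ f,g\in P.
\]
This is a Lie conformal algebra (\cite{BDK}), and the constants form a central ideal.

\begin{thm}\label{thm:gfz}
The Lie conformal algebra $P/\CC$ is simple and is generated by $u$, $u^3$ and $(u')^2$. Its locality function satisfies $S(l)\le3l+1$, and it is not special.
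\end{thm}

\begin{proof}
Let $I$ be an ideal of $P$ properly containing $\CC$. Since
\[
[u_\lambda g]=\sum_n\lambda^{n+1}\frac{\partial g}{\partial u^{(n)}},
\]
the ideal $I$ is closed under partial derivatives. Hence it contains $p(\partial)u$ for some $p\ne0$. Then $p(-\lambda)[u_\lambda g]\in I[\lambda]$, and so $[u_\lambda g]\in I[\lambda]$, for all $g\in P$. Thus $I$ contains every $\partial g/\partial u$, and $I=P$. As $P/\CC$ is not abelian, it is simple.

Let $P_n$ be the space of homogeneous polynomials of degree $n\geq1$. We identify it with the symmetric tensors in $(Hu)^{\otimes n}$, that is, with the symmetric polynomials in $\xi_i=\partial_i$, $1\le i\le n$, so that $u^n$ corresponds to $1$. The elements $T=\frac12u^2$ and $h=-\frac12(u')^2$ act on $P_n$ by the Leibniz rule, and on $Hu$ by
\begin{equation}\label{eq:Th}
\begin{aligned}
T_\lambda\big(p(\partial)u\big)&=(\partial+\lambda)p(\partial+\lambda)u,\\
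h_\lambda\big(p(\partial)u\big)&=\partial(\partial+\lambda)^2p(\partial+\lambda)u.
\end{aligned}
\end{equation}
Hence $h_{(k)}$ acts on $P_n$ as the operator $\sum_i\xi_i\circ D_{\xi_i}^k\circ\xi_i^2$. Let $p_m$ denote multiplication by the power sum $\sum_i\xi_i^m$. Then $\partial=p_1$ and
\[
[h_{(1)},p_m]=mp_{m+2},\qquad [h_{(2)},p_m]=m(m+3)p_{m+1}+2m\sum_i\xi_i^{m+2}D_{\xi_i}.
\]

Let $P'$ be the subalgebra generated by $u$, $u^3$ and $h$. It contains all $u^n$, because $(u^3)_{(1)}u^n=3nu^{n+1}$. So $P'\cap P_n$ contains the symmetric polynomial $1$, and for every odd $m$ it is stable under
\[
p_m\qquad\text{and}\qquad p_{m+1}+\frac2{m+3}\sum_i\xi_i^{m+2}D_{\xi_i}.
\]
The derivation $\sum_i\xi_i^{m+2}D_{\xi_i}$ preserves the span of the products of $j$ power sums. By induction on $j$, the space $P'\cap P_n$ contains all products of power sums, and so it equals $P_n$. This proves the statement on generators.

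Give $u^{(n)}$ the weight $n+1$. For homogeneous $f,g$, the weight of $f_{(n)}g$ is the sum of their weights minus $n+1$. The generators have weight at most $4$, and non-constant monomials have weight at least $1$. So a term of degree $d$ in (\ref{eq:word}) which is non-zero in $P/\CC$ satisfies $4l-(l-1)-d\ge1$. Hence $S(l)\le3l+1$.

Finally, $T_\lambda T_{\mu-\lambda}$ has degree $1$ in $\lambda$ on $Hu$. By (\ref{eq:Th}) and Lemma~\ref{lem:cube}, for even $N\ge2$ and $s\ge2N$ we have
\[
\Delta^NT_{\lambda_1}T_{\lambda_2}T_{\lambda_3}\big(u^{(s-1)}\big)^3=Q_{N,s}\ne0
\]
in $P_3[\lambda_1,\lambda_2,\lambda_3]$. By Proposition~\ref{pro:level}(3), $P/\CC$ is not special.
\end{proof}

The same obstruction applies to vertex algebras. The hypothesis of the next statement holds for every simple vertex operator algebra (\cite[Proposition 11.9]{DL}).

\begin{pro}\label{pro:va}
Let $(V,Y,\mathbf 1)$ be a vertex algebra in which $Y(u,x)v\ne0$ for all non-zero $u,v\in V$. Its underlying Lie conformal algebra is special if and only if it is abelian.
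\end{pro}

\begin{proof}
An abelian algebra is special, as one sees by giving it the zero associative product. Suppose that $V$ is special and not abelian. Choose $a,b\in V$ and $n\ge0$ such that $w=a_{(n)}b\ne0$ and $a_{(j)}b=0$ for $j>n$.

For a polynomial $F$ in $z_1,z_2,z_3$ with coefficients in $\CC[x_1,x_2,x_3]$, let $a(F)$ be the operator obtained by replacing $z_1^{m_1}z_2^{m_2}z_3^{m_3}$ with $a_{(m_1)}a_{(m_2)}a_{(m_3)}$. By Proposition~\ref{pro:level}(3), there is an $N$ such that $a(F)=0$ whenever $\Delta(z_1,z_2,z_3)^N$ divides $F$. For $m\ge0$ we have $a_{(m)}\mathbf1=0$ and
\[
[a_{(m)},Y(c,x)]=\sum_{j\ge0}\frac{D_x^j(x^m)}{j!}\,Y(a_{(j)}c,x),\qquad\forall\ c\in V.
\]
Hence $a(F)Y(b,x_1)Y(b,x_2)Y(b,x_3)\mathbf1$ is a sum over the maps $\tau$ from $\{1,2,3\}$ to itself. The term of $\tau$ depends linearly on the derivatives of $F$ at the point $z_i=x_{\tau(i)}$ of order less than $K$ in each variable, where $K$ depends only on $a$ and $b$. Take
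\[
F=\Delta(z_1,z_2,z_3)^N\prod_i(z_i-x_i)^n\prod_{i\ne j}(z_i-x_j)^K.
\]
Only $\tau=\mathrm{id}$ contributes, and only through the derivative of order $n$ in each variable. We obtain
\[
\Delta(x_1,x_2,x_3)^{N+2K}\,Y(w,x_1)Y(w,x_2)Y(w,x_3)\mathbf1=0.
\]
The first factor can be cancelled, because $V((x_1))((x_2))((x_3))$ is a vector space over the field $\CC((x_1))((x_2))((x_3))$. This contradicts the hypothesis on $V$.
\end{proof}

\section{Special simple Lie conformal algebras}

We show that for simple algebras the level is the only obstruction. A module of level $r$ behaves as if the algebra acted at $r$ independent points. The proof below fixes the action at $r-1$ of them and keeps the action near the remaining one. This separation of points is modelled on factorization in the theory of chiral algebras (\cite{BD}), but uses no result of that theory.

\begin{thm}\label{thm:reduce}
Let $L$ be a Lie conformal algebra spanned by the elements $a_{(n)}b$ with $a,b\in L$ and $n\ge 0$. If $L$ has a module of finite non-zero level, then it has a module of level $1$.
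\end{thm}

\begin{proof}
Let $M$ have level $r$. We may assume $r\ge2$. Take variables $\mu_1,\dots,\mu_r$, write $D_i=D_{\mu_i}$ and $\Delta=\Delta(D_1,\dots,D_r)$, and set
\[
E=\Hom_\CC(M,M[\mu_1,\dots,\mu_r]),\qquad R=\CC[D_1,\dots,D_r][\Delta^{-1}].
\]
Let $\cE=E[\Delta^{-1}]$ be the localization of $E$, which is an $R$-module. We use the same symbol for an element of $E$ and its image in $\cE$.

Since the level of $M$ exceeds $r-1$, there are $c^1,\dots,c^r\in L$ such that $c^1_{\mu_1}\cdots c^r_{\mu_r}$ is non-zero in $\cE$. Put
\[
C=c^2_{\mu_2}\cdots c^r_{\mu_r},\qquad d(b)=b_{\mu_1}C,\qquad\forall\ b\in L.
\]
Then $d:L\to\cE$ is a non-zero linear map. Define elements of $R[t]$ by
\[
h(t)=\prod_{i=2}^r(t+D_1-D_i),\qquad g(t)=t\,h(t).
\]
Note that $h(0)$ and $\Delta(D_2,\dots,D_r)$ are units of $R$.

\smallskip
\noindent\emph{Step 1. Operators on $\cE$.}
For $T\in E$ and $a\in L$, set
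\begin{gather*}
\partial T=-\mu_1T,\qquad a*_\lambda T=a_\lambda\,T(\mu_1-\lambda,\mu_2,\dots,\mu_r),\\
a(t^n)T=D_\lambda^n(a*_\lambda T)|_{\lambda=0}\in E.
\end{gather*}
The operators $a(t^n)$ commute with the $D_i$. By $R$-linearity, they define $R$-linear operators $a(f)$ on $\cE$ for all $f\in R[t]$. Since $[\partial,D_1]=1$ and $[\partial,D_i]=0$ for $i\ge2$, the operator $\partial$ extends to $\cE$ by
\[
\partial(\rho T)=\rho\,\partial T+\delta(\rho)T,\qquad\forall\ \rho\in R,
\]
where $\delta$ is the derivative with respect to $D_1$. We have
\begin{gather*}
(\partial a)*_\lambda T=-\lambda\,a*_\lambda T,\qquad a*_\lambda\partial T=(\partial+\lambda)(a*_\lambda T),\\
a*_\lambda(b*_\nu T)=a_\lambda b_\nu\,T(\mu_1-\lambda-\nu,\mu_2,\dots,\mu_r).
\end{gather*}
Comparing coefficients, and writing $f'=D_tf$, we get for all $f,k\in R[t]$
\begin{equation}\label{eq:rel}
\begin{gathered}
(\partial a)(f)=-a(f'),\qquad[\partial,a(f)]=a(\delta f-f'),\\
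[a(f),b(k)]=\sum_{j\ge0}\frac1{j!}(a_{(j)}b)(f^{(j)}k).
\end{gathered}
\end{equation}

Let $\cE'$ be the set of $T\in\cE$ such that for each $a\in L$ there is an $N$ with $a(g^NR[t])T=0$. It is an $R$-submodule. Both $D_t$ and $\delta$ map the ideal $(g^{N+1})$ into $(g^N)$. So by (\ref{eq:rel}), $\cE'$ is stable under $\partial$ and under all the $a(f)$.

\smallskip
\noindent\emph{Step 2. The elements which begin with $C$.}
Let $\cF\subset\cE$ be the $R$-span of the compositions $CT$ with $T\in\Hom_\CC(M,M[\mu_1])$. It is stable under $\partial$. We claim the following.
\begin{enumerate}
\item[(a)] For each $a\in L$ there is an $N$ with $a(h^NR[t])\cF\subset\cF$.
\item[(b)] For all $a,b\in L$ there is an $N$ such that $\sum_ia(f_i)b(k_i)$ vanishes on $\cF$ whenever $\sum_if_i(t_1)k_i(t_2)$ is divisible by $\big((t_1-t_2)h(t_1)h(t_2)\big)^N$.
\item[(c)] $d(L)\subset\cE'\cap\cF$.
\end{enumerate}

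Let $T$ depend on $\mu_1$ only. By (\ref{eq:comm}), some power of $\prod_{i\ge2}(D_\lambda-D_i)$ kills $a_\lambda C-Ca_\lambda$. The operator $D_\lambda+D_1$ kills $T(\mu_1-\lambda)$ and acts on $a_\lambda C-Ca_\lambda$ as $D_\lambda$. Hence the same power of $h(D_\lambda)$ kills $a*_\lambda(CT)-C(a*_\lambda T)$. The coefficients of $a*_\lambda T$ depend on $\mu_1$ only, so (a) follows.

Since $M$ has level $r$, there is an $N$ such that
\begin{equation}\label{eq:abC}
\Delta(D_\lambda,D_\nu,D_2,\dots,D_r)^N\,a_\lambda b_\nu C=0.
\end{equation}
Compose this on the right with $T(\mu_1-\lambda-\nu)$. As before, we find that $a*_\lambda(b*_\nu(CT))$ is killed by the $N$-th power of
\[
\Delta(D_\lambda+D_1,D_\nu+D_1,D_2,\dots,D_r)=(D_\lambda-D_\nu)h(D_\lambda)h(D_\nu)\Delta(D_2,\dots,D_r).
\]
This proves (b).

By (\ref{eq:comm}), we have $d(b)=Cb_{\mu_1}$ in $\cE$, so $d(b)\in\cF$. Now change the variables $(\lambda,\nu)$ to $(\lambda,\mu_1)$, where $\mu_1=\lambda+\nu$. This has the effect
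\begin{equation}\label{eq:change}
a_\lambda b_\nu C\mapsto a*_\lambda d(b),\qquad D_\lambda\mapsto D_\lambda+D_1,\qquad D_\nu\mapsto D_1.
\end{equation}
So (\ref{eq:abC}) becomes the identity
\begin{equation}\label{eq:ad}
g(D_\lambda)^N\Delta^N\big(a*_\lambda d(b)\big)=0
\end{equation}
of operators on $M$. Hence $d(b)\in\cE'$, and (c) holds.

\smallskip
\noindent\emph{Step 3. A module of level at most $1$.}
The elements $t$ and $h$ generate the unit ideal of $R[t]$. Therefore
\[
\widehat R=\varprojlim R[t]/(g^N)=R[[t]]\times\varprojlim R[t]/(h^N).
\]
Let $e=(1,0)\in\widehat R$. The derivations $D_t$ and $\delta$ extend continuously to $\widehat R$, and they kill the idempotent $e$. For $T\in\cE'$, the element $a(f)T\in\cE'$ is defined for all $f\in\widehat R$ by continuity. The relations (\ref{eq:rel}) remain true on $\cE'$ for $f,k\in\widehat R$. Indeed, applied to a given $T$, each of them involves only finitely many elements of $L$ and of $\cE'$, so $f$ and $k$ may be replaced by sufficiently close polynomials.

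Set $X=\cE'\cap\cF$ and define
\[
a_{(n)}T=a(et^n)T,\qquad\forall\ a\in L,\ T\in X,\ n\ge0.
\]
For each $N$, the element $e$ is a limit of polynomials divisible by $h^N$. Hence $a_{(n)}X\subset X$ by (a). The image of $et^n$ in $R[t]/(g^N)$ is zero for $n\ge N$, so $a_{(n)}T=0$ for large $n$. Since $e^2=e$ and $e'=\delta e=0$, the relations (\ref{eq:rel}) give
\[
(\partial a)_{(n)}=[\partial,a_{(n)}]=-na_{(n-1)},\qquad
[a_{(m)},b_{(n)}]=\sum_j\binom mj(a_{(j)}b)_{(m+n-j)}.
\]
Thus $X$ is an $L$-module. Take $N$ as in (b), and approximate $e$ by polynomials divisible by $h^N$. Then (b) shows that on $X$
\[
\sum_{j=0}^N(-1)^j\binom Nj a_{(m+N-j)}b_{(n+j)}=0,\qquad\forall\ m,n\ge0.
\]
These are the Taylor coefficients of $(D_\lambda-D_\nu)^Na_\lambda b_\nu$. So $X$ has level at most $1$.

\smallskip
\noindent\emph{Step 4. The module $X$ is non-trivial.}
Suppose that $L$ acts trivially on $X$. Let $a,b\in L$ and take $N$ as in (\ref{eq:ad}). By (c), $a(et^n)d(b)=0$ for all $n$. Since $h^N$ and $eh^N$ have the same image in $R[t]/(g^N)$, it follows that $a(h^Nt^n)d(b)=0$ in $\cE$ for all $n$.

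By (\ref{eq:ad}), the operator $h(D_\lambda)^N\Delta^N(a*_\lambda d(b))$ is a polynomial in $\lambda$ of degree less than $N$ with coefficients in $E$. We have just seen that these finitely many coefficients vanish in $\cE$, so a power of $\Delta$ kills this operator. Reversing the change of variables (\ref{eq:change}), we conclude that $a_\lambda b_\nu C$ is killed by a power of
\[
\Delta(D_\lambda,D_2,\dots,D_r)\,\Delta(D_\nu,D_2,\dots,D_r).
\]
Exchanging the roles of $a$ and $b$, the same holds for $b_\nu a_\lambda C$, and hence for the difference $[a_\lambda b]_{\lambda+\nu}C$.

Apply (\ref{eq:change}) again. It shows that $d([a_\lambda b])\in\cE[\lambda]$ is killed by a power of $h(D_\lambda)$. But $h(D_\lambda)$ is invertible on $\cE[\lambda]$, because $h(0)$ is a unit and $D_\lambda$ is locally nilpotent. Therefore $d(a_{(n)}b)=0$ for all $a,b,n$. By the hypothesis on $L$, we get $d=0$, a contradiction. Hence $X$ has level $1$.
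\end{proof}

\begin{thm}\label{thm:simple}
Let $L$ be a simple Lie conformal algebra. Then the following conditions are equivalent:
\begin{enumerate}
\item $L$ is special;
\item $L$ is a homomorphic image of a special algebra;
\item for all $a,b,c\in L$ there is an $N$ such that
\[
\Delta(D_\lambda,D_\mu,D_\nu)^N\,[a_\lambda[b_\mu[c_\nu v]]]=0,\qquad\forall\ v\in L;
\]
\item $L$ has a non-trivial module of finite level.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{pro:level}(3). If (3) holds, then the adjoint module satisfies (4).

Assume (4). The span of the elements $a_{(n)}b$ is a non-zero ideal, so it equals $L$. By Theorem~\ref{thm:reduce}, $L$ has a module of level $1$. The kernel of the action is a proper ideal, so this module is faithful. Then (1) follows from Proposition~\ref{pro:level}(1).
\end{proof}

\begin{cor}
The level of the adjoint module of a simple Lie conformal algebra is $1$, $2$ or $\infty$. The last case occurs exactly when the algebra is not special.
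\end{cor}

\section{Double constructions and central extensions}

We construct a non-special algebra which satisfies conditions (2) and (3) of Theorem~\ref{thm:simple}. It is obtained from the sum of a module and its restricted conformal dual, with the canonical pairing as a central cocycle.

Let $U=\CC^3$ and let $J\in\End(U)$ be a nilpotent Jordan block. Choose $\eta\in U$ and $\xi\in U^*$ with $\xi(J^i\eta)=\delta_{i,2}$. Let
\[
W_k=\CC[t]/(t^k),\qquad W=\bigoplus_{k\ge1}W_k,\qquad X=U_1\oplus W\oplus U_2,
\]
where $U_1,U_2$ are copies of $U$. A linear map $X\to X[\lambda]$ extends uniquely to an element of $\Cend(H\otimes X)$. Maps given on some summands of $X$ are understood to vanish on the others. Define $b_\lambda=J$ on $U_1$ and on $U_2$, and
\begin{align*}
a_\lambda&=e^{\lambda t}:W_k\to W_k[\lambda],\\
x_\lambda&=e^{\lambda t}(tD_t-k):W_k\to W_{k+1}[\lambda],\\
y_\lambda&=e^{\lambda t}D_t:W_k\to W_{k-1}[\lambda].
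\end{align*}
The map $x_\lambda$ is well defined because $tD_t-k$ sends $(t^k)$ into $(t^{k+1})$. We also use the following spaces of maps independent of $\lambda$:
\[
\fm=\Hom(U_1,W),\qquad \fm'=\bigoplus_{k\ge1}\Hom(W_k,U_2),\qquad \fz=\Hom(U_1,U_2)=\End(U).
\]

Every ordered pair from $\{a,b,x,y\}\cup\fm\cup\fm'\cup\fz$ is local. For $\phi,\psi\in\{a,x,y\}$, the Leibniz rule shows that $\phi_\lambda\psi_{\mu-\lambda}$ has degree at most $1$ in $\lambda$. In all other cases, the composition vanishes on all but finitely many of the finite-dimensional summands $U_1,U_2,W_k$.

Let $A$ be the associative conformal algebra generated by these elements (Lemma~\ref{lem:dong}), and let $L_0$ be the subalgebra of $A^{(-)}$ generated by $a,b,x,y$. For $\phi\in\{a,x,y\}$, $m\in\fm$, $m'\in\fm'$ and $\zeta\in\fz$, we have
\begin{equation}\label{eq:br}
\begin{gathered}
[\phi_\lambda m]=\phi_\lambda\circ m,\qquad[\phi_\lambda m']=-m'\circ\phi_\lambda,\qquad[m'{}_\lambda m]=m'm,\\
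[b_\lambda m]=-mJ,\qquad[b_\lambda m']=Jm',\qquad[b_\lambda\zeta]=J\zeta-\zeta J.
\end{gathered}
\end{equation}
Moreover, $\fm$, $\fm'$ and $\CC a+\CC b$ are abelian, and $\fz$ commutes with $a,x,y,\fm,\fm',\fz$. Hence
\[
\widetilde L=L_0\oplus H\fm\oplus H\fm'\oplus H\fz
\]
is a subalgebra of $A^{(-)}$, and $H\mathfrak{sl}(U)\subset H\fz$ is an ideal of $\widetilde L$. Define
\[
L=\widetilde L/H\mathfrak{sl}(U)=L_0\oplus H\fm\oplus H\fm'\oplus Hz,
\]
where $z$ is the class of a matrix of trace $1$. Then $L$ is torsion-free, $z$ is central, and
\begin{equation}\label{eq:pair}
[m'{}_\lambda m]=\tr(m'm)z,\qquad\forall\ m\in\fm,\ m'\in\fm'.
\end{equation}

\begin{rmk}
The trace identifies $H\otimes\Hom(W_k,U_2)$ with the conformal dual of $H\otimes\Hom(U_1,W_k)$. In the double constructions of \cite{HB2}, the canonical pairing is symmetrized to give an invariant form. In (\ref{eq:pair}) it is skew-symmetrized to give a cocycle.
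\end{rmk}

\begin{thm}\label{thm:double}
The torsion-free Lie conformal algebra $L$ has the following properties.
\begin{enumerate}
\item It is a homomorphic image of a finitely generated special algebra.
\item Its quotient by the central ideal $Hz$ is special.
\item Every homomorphism $\iota:L\to B^{(-)}$, where $B$ is an associative conformal algebra, kills $z$. In particular, $L$ is not special.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $1_k$ be the class of $1$ in $W_k$, and let $\theta_k\in W_k^*$ be the coefficient of $t^{k-1}$. Define $m_k\in\fm$ and $m'_k\in\fm'$ by
\[
m_k(u)=\xi(u)1_k,\qquad m'_k(w)=\theta_k(w)\eta,\qquad\forall\ u\in U_1,\ w\in W_k.
\]
By (\ref{eq:br}), in $L$ we have $x_{(0)}m_k=-km_{k+1}$ and $y_{(0)}m'_k=-km'_{k+1}$. Applying the operators $a_{(p)}$ and $b_{(0)}$ gives the maps $t^pm_kJ^i$ and $J^im'_kt^p$, which span $\fm$ and $\fm'$. By (\ref{eq:pair}), $L$ is generated by $a,b,x,y,m_1,m'_1$. So the subalgebra of $\widetilde L\subset A^{(-)}$ generated by these six elements maps onto $L$.

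(2) The algebra $A$ preserves $H\otimes U_2$ and $H\otimes(W\oplus U_2)$. Hence the elements of $A$ which vanish on $W\oplus U_2$ and take values in $(H\otimes U_2)[\lambda]$ form an ideal $I$. Since $I\cap\widetilde L=H\fz$, the algebra $L/Hz=\widetilde L/H\fz$ embeds into $(A/I)^{(-)}$.

(3) We work in $\Coeff(B)$ and write $a_i,b_i,z_i$ for $\iota(a)_i,\iota(b)_i,\iota(z)_i$. All the elements $a_i,b_j$ commute with each other. By Proposition~\ref{pro:coeff}, there is an $N\ge1$ such that
\[
q=\sum_{j=0}^Nc_ja_{N-j}b_j=0,\qquad c_j=(-1)^j\binom Nj.
\]
Let $s$ be a new variable. Define a linear map $u\mapsto\widehat u$ from $(\fm\oplus\fm')[s,s^{-1}]$ to $\Coeff(B)$ by $ms^n\mapsto\iota(m)_n$. Let $t$ and $J$ act on $\fm$ and $\fm'$ by composition on the appropriate side; these two actions commute. By (\ref{eq:br}) and Proposition~\ref{pro:coeff}, for $i\ge0$ and $u\in\fm[s,s^{-1}]$ we have
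\[
[a_i,\widehat u]=\big((s+t)^iu\big)^{\wedge},\qquad[b_i,\widehat u]=-\big(s^iJu\big)^{\wedge}.
\]
For $u\in\fm'[s,s^{-1}]$, the same formulas hold with both signs reversed. In either case, using $\sum_jc_j(s+t)^{N-j}s^j=t^N$, we get
\begin{align*}
0=[q,\widehat u]&=\sum_jc_j\Big([a_{N-j},[b_j,\widehat u]]+[a_{N-j},\widehat u]\,b_j+[b_j,\widehat u]\,a_{N-j}\Big)\\
&=-\big(t^NJu\big)^{\wedge}+\sum_jc_j[a_{N-j},\widehat u]\,b_j+\sum_jc_j[b_j,\widehat u]\,a_{N-j}.
\end{align*}
Write this relation as $\sum_\alpha\widehat{u_\alpha}\,w_\alpha=0$, with $u_0=-t^NJu$ and $w_0=1$. For $\alpha\ne0$, the element $w_\alpha$ is one of the $a_i,b_j$, and $u_\alpha$ is a scalar multiple of some $(s+t)^iu$ or of some $s^iJu$.

Let $k=2N+1$, and apply this relation to $u=m_k$ and to $u'=m'_ks^{-1}$. Since the $w_\alpha$ commute,
\begin{equation}\label{eq:final}
\sum_{\alpha,\beta}\big[\widehat{u'_\beta},\widehat{u_\alpha}\big]w_\alpha w_\beta
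=\sum_\beta\widehat{u'_\beta}\Big(\sum_\alpha\widehat{u_\alpha}w_\alpha\Big)w_\beta
-\sum_\alpha\widehat{u_\alpha}\Big(\sum_\beta\widehat{u'_\beta}w_\beta\Big)w_\alpha=0.
\end{equation}
The commutators on the left are computed from (\ref{eq:pair}) and
\[
\tr\big(J^im'_k\,t^p\,m_kJ^j\big)=\theta_k(t^p)\,\xi(J^{i+j}\eta)=\delta_{p,2N}\,\delta_{i+j,2}.
\]
So a commutator can be non-zero only if each of $u_\alpha$ and $u'_\beta$ contains a factor $J$, and together they contain $t^{2N}$. This forces $\alpha=\beta=0$, and the commutator is then $z_{-1}$. Thus (\ref{eq:final}) reads $z_{-1}=0$. By Proposition~\ref{pro:coeff}, $\iota(z)=0$.
\end{proof}

\begin{cor}
Among finitely generated torsion-free Lie conformal algebras, speciality is preserved neither by central extensions nor by homomorphic images. In particular, it is not equivalent to any condition inherited by homomorphic images, such as an upper bound on the locality function, a bound on the level of the adjoint module, or both together.
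\end{cor}

\begin{rmk}
The statement on homomorphic images is a conformal counterpart of Cohn's theorem on special Jordan algebras (\cite{C}). For algebras which are not simple, we have not obtained a criterion in terms of the bracket alone. The criterion of Theorem~\ref{thm:bimod} refers to a bimodule and assumes that $\partial$ is injective.
\end{rmk}

\end{document}
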